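# The capture boundary of an ionized Keplerian disk around a magnetized Schwarzschild black hole: exact bounds and Hausdorff dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an inclined Keplerian disk is ionized near a Schwarzschild black hole in a uniform magnetic field, some of its particles are captured and others survive. This division has so far been mapped numerically. We treat it analytically, for infinite time and without expanding in the magnetic parameter $B$. For $-1/4\le B<0$ we prove that the boundary of the capture set, in the plane of initial radius $r_0$ and inclination $\theta_0$, has Hausdorff dimension two, the largest possible value. The chaotic particles on this boundary already form a set of dimension two, and they occur at arbitrarily small tilt from the equatorial plane. The same holds in the $B$–$\theta_0$ plane for every $r_0\ge6$. For all $B\ne0$ we give closed-form sufficient conditions for capture and for survival. In strong fields these place the boundary at a distance of exact order $|B|^{-2/3}$ outside the cylinder $r_0\sin\theta_0=2$.

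**Keywords:** black holes, magnetic fields, ionized disks, chaos, fractal basin boundaries

## I. Introduction

Geodesic motion around Schwarzschild and Kerr black holes is integrable [1]. In Wald's asymptotically uniform magnetic field [2], charged particles are observed to move chaotically [3,4], and weak fields have been examined by Melnikov's method [5]. The effective potential and the circular orbits are well understood [6,7]. For particles kicked off circular orbits, computations show fractal boundaries between capture and escape [8], with numerical evidence of the Wada property [9].

Pánis, Kološ and Stuchlík [10] studied the fate of an inclined Keplerian disk after ionization. They integrated a grid of orbits for a finite time and applied several chaos indicators. They found regular motion at small tilt, a fractal-like chaotic zone at intermediate tilt, and capture when the disk nearly contains the field direction. Later work has extended this picture to rotating holes and other fields [11,12] and has refined the indicators [13]. Al Zahrani [14] recently gave a perturbative description of tilted near-circular orbits, together with an exact evolution law for their polar motion. We know of no earlier proof that ionized disk particles move chaotically, and no determination of the dimension of their capture boundary.

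We prove two results for the model of [10]. Theorem 1 gives explicit capture and survival regions at every field strength. Theorem 2, the main result, shows that for moderate fields with an inward Lorentz force the capture boundary has Hausdorff dimension two. This requires more than a horseshoe, whose stable set has dimension less than two. Moreover, each disk particle has its own energy and angular momentum, so the disk is a family of dynamical systems with one distinguished orbit in each.

Several ideas come from earlier work.

- The return map near a saddle-centre loop, and its relation to a scattering problem, are due to Lerman [15], Mielke, Holmes and O'Reilly [16], and Grotta Ragazzo [17]. Quadratic tangencies in a related configuration appear in [18].
- Hyperbolic sets of nearly full dimension come from the conservative Newhouse theory of Duarte [19] and Gorodetski [20], which is applied to three-body problems in [21].
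- Our transfer of dimension from phase space to parameter space follows Shishikura's strategy for the Mandelbrot set [22].
- Maximal dimension in nonhyperbolic scattering was proposed on numerical and heuristic grounds by Lau, Finn and Ott [23].

The dynamical-systems methods are collected in the Appendix. We use units $G=c=M=1$, and a dot denotes differentiation with respect to proper time $\tau$.

## II. Charged particle dynamics in the magnetized Schwarzschild background

Put $f=1-2/r$ and $\rho=r\sin\theta$. The Wald potential is $A_\phi=B_\infty\rho^2/2$, and the magnetic parameter is $B=qB_\infty/2m$, written $\mathcal B$ in [10]. The specific energy $E$ and the canonical angular momentum $L$ are conserved. The meridional motion takes place on the zero level of

$$
H=\frac12\left[fp_r^2+\frac{p_\theta^2}{r^2}+1+w^2-\frac{E^2}{f}\right],\qquad w=\frac L\rho-B\rho=\rho\dot\phi. \tag{1}
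$$

The effective potential is $V=f(1+w^2)$. If $L=0$, the orbit lies in a rotating meridional plane, and we allow $\rho$ to take both signs.

Let $j^2=p_\theta^2+r^2w^2$. Hamilton's equations give

$$
\dot r^2=E^2-f\left(1+\frac{j^2}{r^2}\right),\qquad \frac{d(j^2)}{d\tau}=-4B(L-B\rho^2)\,r\dot r, \tag{2}
$$

$$
\ddot r=-\frac1{r^2}+\frac{(r-3)j^2}{r^4}+\frac{2Bf(L-B\rho^2)}{r}. \tag{3}
$$

The second relation in (2) is equivalent to the evolution law of [14]. We call a particle *captured* if it reaches $r=2$ in finite proper time.

**Lemma 1.** *Let $B\ne0$ and $8/9\le E^2<1$, and put*

$$
d=\min\left\{\tfrac12,\ \tfrac14|B|^{-2/3}\right\}.
$$

*A particle with $r\le2+d$ and $\dot r\le0$ at some instant is captured.*

*Proof.* Write $x=r-2\le d$. Where $\dot r=0$ we have $j^2/r^2=E^2/f-1$ and $|w|\le E/\sqrt f$. Equation (3) then gives

$$
\ddot r\le\frac{(r-3)E^2/f-x}{r^2}+2|B|E\sqrt f<\frac{E}{xr}\left[2|B|x^{3/2}r^{1/2}-(1-x)E\right].
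$$

The bracket is at most $\frac14\sqrt{5/2}-\frac12\sqrt{8/9}<0$. Hence $\dot r$ is negative from then on.

The radius cannot converge to a value above $2$, because a limiting orbit would have $\dot r=\ddot r=0$. So $r\to2$. By (3), $\ddot r<-1/8$ near $r=2$, and the horizon is reached in finite time. ∎

Every captured orbit has $r<2+d$ and $\dot r<0$ at some instant. Capture is therefore an open condition on the initial data and on $B$.

## III. The ionized Keplerian disk

We adopt the ionization model of [10]. A neutral particle follows a circular geodesic of radius $r_0\ge6$, whose plane makes an angle $\theta_0\in[0,\pi/2]$ with the field. At the top of its orbit it acquires a charge and keeps its kinetic momentum. Put

$$
u_0=(r_0-3)^{-1/2},\qquad \rho_0=r_0\sin\theta_0 .
$$

For $\theta_0>0$ the particle starts at $(r_0,\theta_0)$ with $p_r=p_\theta=0$ and $w=u_0$. For $\theta_0=0$ it starts on the axis with transverse velocity $u_0$. In both cases

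$$
E^2=f(r_0)(1+u_0^2)=\frac{(r_0-2)^2}{r_0(r_0-3)},\qquad L=\rho_0(u_0+B\rho_0). \tag{4}
$$

Since $8/9\le E^2<1$, no particle escapes to infinity. The *capture set* is the open set of data $(r_0,\theta_0,B)$ that lead to capture.

In flat space the particle would gyrate between the cylinders of radii

$$
\rho_-=\min\{\rho_0,|\rho_0+u_0/B|\},\qquad \rho_+=\max\{\rho_0,|\rho_0+u_0/B|\}.
$$

Note that $|L|=|B|\rho_-\rho_+$. Also $w^2=u_0^2$ at $\rho_+$, and $w^2>u_0^2$ for $\rho>\rho_+$.

## IV. Fate of the ionized particles

### A. Capture and survival at any field strength

We first show that gravity never carries the particle outside its flat-space gyration cylinder during its first descent. The argument is modelled on the Sonin–Pólya comparison of oscillation amplitudes [24]. It is exact and uses no adiabatic approximation.

**Lemma 2.** *Let $B\neq0$ and $\theta_0<\pi/2$, and put $\zeta=(r-2)\cos\theta$. Until $\zeta$ first vanishes, $p_\zeta$ is strictly decreasing, $\dot\zeta<0$ for $\tau>0$, and $|\rho|\le\rho_+$.*

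*Proof.* Put $\beta=1-2\rho^2/r^3$, so that $\beta\ge f$. The functions $(\rho,\zeta)$ are orthogonal coordinates on the northern exterior, with

$$
|\nabla\rho|^2=\beta,\qquad |\nabla\zeta|^2=f\beta,\qquad \partial_\rho r=\frac{f\rho}{r\beta},\qquad \partial_\zeta r=\frac{\cos\theta}{\beta}>0 .
$$

At fixed $\rho$, therefore, $r$ and $f$ increase with $\zeta$, and $\beta$ does not decrease. Define

$$
\Phi(\rho,\zeta,P)=\frac{E^2}{f}-f\beta P .
$$

Then $2H=\beta p_\rho^2+1+w^2-\Phi(\rho,\zeta,p_\zeta^2)$, and

$$
2\dot p_\zeta=\Phi_\zeta-\beta_\zeta p_\rho^2<0,\qquad \dot\zeta=f\beta p_\zeta .
$$

Since $p_\zeta(0)=0$, the first two assertions follow. With $P=p_\zeta^2$ and $g=\Phi_\zeta/(f\beta)$ we also obtain

$$
\dot P\ge g(\rho,\zeta,P)\,\dot\zeta . \tag{5}
$$

Next we study the dependence on $\rho$. Differentiation gives $\Phi_\rho=-F(\rho,\zeta,\Phi)$, where

$$
F(\rho,\zeta,\Phi)=\frac{2\rho\,\Phi}{r^3\beta}+\frac{6\rho^3(E^2-f\Phi)}{r^5\beta^2},\qquad E^2-f\Phi=f^2\beta P\ge0 .
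$$

Fix $\zeta$ and $P$, and suppose that $\Phi>0$ at some $\rho_*>0$. The inequality $\Phi_\rho\le-2\rho\Phi/(r^3\beta)$ shows that $\Phi>0$ on all of $[0,\rho_*]$. On that interval the formula for $F$ shows that $F_\zeta\le0$, the derivative being taken at fixed $\rho$ and $\Phi$.

Differentiating $\Phi_\rho=-F$ with respect to $\zeta$ and to $P$ gives

$$
\Phi_{\rho\zeta}=-F_\zeta-F_\Phi\Phi_\zeta,\qquad (f\beta)_\rho=-F_\Phi\,f\beta .
$$

Consequently

$$
g_\rho=-\frac{F_\zeta}{f\beta}\ge0\qquad\text{on }[0,\rho_*]. \tag{6}
$$

Now take any $\rho_*>\rho_+$ and set $\Phi_*(\tau)=\Phi(\rho_*,\zeta(\tau),P(\tau))$. The function $g$ is even in $\rho$. By (5) and (6), as long as $|\rho|\le\rho_*$ and $\Phi_*>0$,

$$
\dot\Phi_*\le(f\beta)\big|_{\rho_*}\,\big[g(\rho_*,\zeta,P)-g(\rho,\zeta,P)\big]\,\dot\zeta\le0 .
$$

Initially $\Phi_*\le E^2/f(r_0)=1+u_0^2$, so this bound persists while $|\rho|\le\rho_*$. At a first time with $|\rho|=\rho_*$, however, $H=0$ would give $\Phi_*\ge1+w(\rho_*)^2>1+u_0^2$. No such time exists, and $\rho_*>\rho_+$ was arbitrary. ∎

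**Theorem 1.** *Let $B\ne0$ and $r_0\ge6$.*

*(a) If $\rho_+<2+d$, the particle is captured.*

*(b) If $\displaystyle -2LB>\frac{(r_0-6)^2}{(r_0-2)^2(r_0-3)}$, the particle is captured, and $r$ decreases monotonically.*

*(c) If $|L|>|B|r_1^2+r_1\sqrt{E^2/f(r_1)-1}$ for some $r_1\in(2,r_0)$, the particle is never captured.*

*Proof.* (a) Suppose that $r>2+d$ for all time. By Lemma 2, as long as $\zeta>0$ we have

$$
\zeta\ge d\sqrt{1-\rho_+^2/(2+d)^2}>0,
$$

so this bound holds forever. But $p_\zeta$ is negative and decreasing, and $f\beta$ is bounded below. Thus $\dot\zeta$ is eventually below a negative constant, which is a contradiction. The particle therefore reaches $r=2+d$, and Lemma 1 applies.

(b) Here $LB<0$, and (3) gives $\ddot r(0)<0$. While $r$ decreases, (2) gives $j^2\le r_0^2u_0^2-2|LB|(r_0^2-r^2)$. Hence

$$
\dot r^2\ge\frac{(r_0^2-r^2)(r-2)}{r^3}\left[2|LB|-\frac{r_0-r}{r_0+r}\cdot\frac{(r_0-4)r-2r_0}{r_0(r_0-3)(r-2)}\right].
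$$

The subtracted term is positive only for $r>2r_0/(r_0-4)$. In that range its first factor is at most $(r_0-6)/(r_0-2)$. Its second factor increases with $r$, so it is at most $(r_0-6)/[(r_0-2)(r_0-3)]$. The bracket is therefore bounded below by a positive constant, and the particle falls monotonically to the horizon.

(c) This is the usual potential barrier [6,7]. On the sphere $r=r_1$ we have $|w|\ge|L|/r_1-|B|r_1$, so $V>E^2$ on the whole sphere. ∎

**Corollary 1.** *Let $|B|\ge1$ and $r_0\ge6$. The particle is captured if*

$$
r_0\sin\theta_0<2+\tfrac14|B|^{-2/3}-u_0/|B|,
$$

*and it is never captured if*

$$
r_0\sin\theta_0\ge2+\tfrac32|B|^{-2/3}+u_0/|B|.
$$

*Moreover, for $|B|\ge1/4$ the entire disk with $\theta_0=0$ is captured.*

*Proof.* The first claim follows from (a), since $\rho_+\le\rho_0+u_0/|B|$.

For the second, take $r_1=2+\frac12|B|^{-2/3}$. Then $E^2/f(r_1)-1<4|B|^{2/3}$, so the right side in (c) is less than $|B|(r_1+|B|^{-2/3})^2$. The hypothesis gives $\rho_-\ge r_1+|B|^{-2/3}$, and $|L|\ge|B|\rho_-^2$. Thus (c) applies.

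For $\theta_0=0$ we have $\rho_+\le1/(\sqrt3|B|)$. This is less than $2$ when $|B|\ge1/3$. When $1/4\le|B|\le1/3$ it is less than $5/2=2+d$. ∎

The strong-field capture angle therefore tends to $\arcsin(2/r_0)$. The correction to $r_0\sin\theta_0=2$ is bounded above and below by positive multiples of $|B|^{-2/3}$, uniformly over the infinite disk.

The criteria also account for features of the maps in [10]. By (b), every particle with $r_0=6$ and $\theta_0>0$ is captured when $-1/(6\sqrt3)<B<0$. For $B=0.1$ and $r_0=7$, criterion (c) with $r_1=3$ proves survival for $\theta_0\ge0.77$, while the capture angle found numerically is about $0.7$.

### B. Chaos on the capture boundary

Consider either the $r_0$–$\theta_0$ plane at fixed $B$, or the $B$–$\theta_0$ plane at fixed $r_0$. Both are mapped in [10]. Let $\mathcal X$ be the set of points in that plane with the following properties:

1. The point lies on the boundary of the capture set in that plane.
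2. The particle is never captured, and its largest Lyapunov exponent, taken as a lower limit, is positive.
3. Its meridional motion is not asymptotically periodic.

**Theorem 2.**

*(a) For every $B\in[-1/4,0)$ there is $r_*>6$ such that $\mathcal X$ has Hausdorff dimension $2$ in every neighbourhood of $(r_0,\theta_0)=(r_*,\pi/2)$.*

*(b) For every $r_0\ge6$ there is $B_*<0$ such that $\mathcal X$ has Hausdorff dimension $2$ in every neighbourhood of $(B,\theta_0)=(B_*,\pi/2)$.*

We establish here two properties of a particular equatorial orbit. The Appendix deduces the theorem from them.

#### 1. The critical equatorial orbit

Write $b=-B>0$ and $\ell=-L$. Let $\nu$ be the free parameter, so $\nu=r_0$ in case (a) and $\nu=b$ in case (b). For the equatorial disk,

$$
\ell=br_0^2-r_0u_0,\qquad V(r)=f(1+\bar w^2),\qquad \bar w=\ell/r-br .
$$

We have $V(r_0)=E^2$. Also $V'(r_0)>0$, because (3) gives $\ddot r(0)=-2bfu_0<0$. If $\ell\ge0$, then $V$ increases for $r\ge\rho_c=\sqrt{\ell/b}$, and $\rho_c<r_0$.

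Introduce the time $\sigma$ by $d\sigma=d\tau/r^2$. Equatorial motion and small vertical deviations $\vartheta=\theta-\pi/2$ obey

$$
r_\sigma^2=R(r):=r^4(E^2-V),\qquad \vartheta_{\sigma\sigma}+Q\vartheta=0,\qquad Q=\ell^2-b^2r^4 . \tag{7}
$$

**Lemma 3.** *There is a value $\nu_*$, with $\ell>0$, and with $\nu_*>6$ in case (a), at which the following hold.*

*(i) $V$ has a nondegenerate maximum equal to $E^2$ at some $r_u\in(2,\rho_c)$, and $V<E^2$ elsewhere on $(2,r_0)$.*

*(ii) The numbers $k^2=Q(r_u)$ and $\lambda^2=R''(r_u)/2$ are positive, and $\gamma=k/\lambda$ satisfies $\gamma^2>1/2$.*

*(iii) If $V_{\max}$ denotes the continuation of this maximum value, then $\partial_\nu(E^2-V_{\max})\ne0$.*

*Proof.* We start at the smallest admissible $\nu$ with $\ell\ge0$; for larger $\nu$ we have $\ell>0$. We claim that $V<E^2$ on $[2,r_0)$ at the starting value.

This is clear if $\ell=0$, since $V$ is then increasing. The only other possibility is case (a) with $r_0=6$ and $E^2=8/9$. It suffices to consider $2\le r\le\rho_c$, where

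$$
0\le r\bar w=b(36-r^2)-2\sqrt3\le5.54-r^2/4 .
$$

In particular $r^2\le22.2$. If $r^2\le5$, then $f<1/9$ and $\bar w\le2.27$, so $V<8/9$. If $5\le r^2\le22.2$, the bound $f/r^2\le1/27$ gives

$$
27V\le r^2+(5.54-r^2/4)^2<24 .
$$

The last inequality holds at both endpoints, and the middle expression is convex in $r^2$. This proves the claim.

The property "$V<E^2$ on $[2,r_0)$" is open in $\nu$. It fails for large $\nu$, when $V(3)>1$. Let $\nu_*$ be the first value at which it fails. Then $V\le E^2$ on $[2,r_0]$, with equality at some $r_u\in(2,\rho_c)$.

The polynomial

$$
R/r=E^2r^3-(r-2)\left[r^2+(\ell-br^2)^2\right]
$$

has a double root at $r_u$ and a root at $r_0$. Comparing coefficients gives

$$
R=b^2r(r-r_u)^2(r_0-r)(r^2+a_1r+a_0), \tag{8}
$$

with $a_1=2r_u+r_0-2>0$ and $a_0=2\ell^2/(b^2r_u^2r_0)>0$. This proves (i).

Since $r_u<\rho_c$, we have $k^2>0$. The conditions $V=E^2$ and $V'=0$ at $r_u$ give $f^2k^2=r_uE^2$. Using this in $V''$ yields

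$$
0<\lambda^2=k^2\left(\frac6{r_u}-1\right)-4fb^2r_u^4 .
$$

Hence $r_u<6$. Since $r_u>2$, also $\lambda^2<2k^2$. This proves (ii).

For (iii), put $X=f\bar w/r>0$, evaluated at $r_u$. In case (b), $E$ is constant and $\partial_bV_{\max}=2X(r_0^2-r_u^2)>0$.

In case (a), the relation $f^2k^2=r_uE^2$ reads $E^2=r_u^3X(X+2bf)$. With $r_u<6$ and $b\le1/4$, it gives $8/9<X(216X+72)$, so $X>0.011$. Since $\ell>0$ means $br_0>u_0$, we have

$$
\frac{d\ell}{dr_0}=2br_0-\tfrac12(r_0-6)u_0^3>\tfrac32u_0 .
$$

Thus $dV_{\max}/dr_0=2X\,d\ell/dr_0>0.033\,u_0$. On the other hand,

$$
\frac{dE^2}{dr_0}=u_0\cdot\frac{r_0-6}{r_0^2}\cdot\frac{r_0-2}{(r_0-3)^{3/2}}\le u_0\cdot\frac1{24}\cdot\frac4{3^{3/2}}<0.033\,u_0 .
$$

This proves (iii). ∎

At $\nu_*$ the unstable circular orbit at $r_u$ is a saddle-centre equilibrium of the meridional motion. The equatorial disk particle sits at the apex $\sigma=0$ of a homoclinic loop to this equilibrium. The other branch of the unstable manifold falls into the hole.

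#### 2. Vertical oscillations along the loop

The next lemma shows that one passage along the loop changes the amplitude of vertical oscillations. Its proof adapts Hartman's monotonicity theory [25].

**Lemma 4.** *Along the loop, the equation $\vartheta_{\sigma\sigma}+Q\vartheta=0$ has a real solution for which $k\vartheta^2+\vartheta_\sigma^2/k$ has different limits as $\sigma\to\pm\infty$.*

*Proof.* We first show that $\rho_c\le0.9r_0$. Otherwise $\rho_c>5.4$ and

$$
\ell=\frac{r_0u_0\,\rho_c^2}{r_0^2-\rho_c^2}>4\cdot2\sqrt3>13 .
$$

Then $\bar w(3)=(\ell/3)(1-9/\rho_c^2)>2$, so $V(3)>1$. This contradicts Lemma 3(i).

In the rest of the proof a prime means $d/d\sigma$. For $\sigma>0$ the radius decreases from $r_0$ to $r_u$, and $Q'=4b^2r^3\sqrt R>0$. Let $\sigma_c>0$ be the time at which $r=\rho_c$, that is, $Q=0$. By (8), for $r_u<r\le\rho_c$,

$$
\frac{d}{dr}\ln(r^6R)>\frac9r-\frac1{r_0-r}\ge0 .
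$$

Hence $Q''<0$ on $[\sigma_c,\infty)$.

For large $\sigma$, $Q=k^2-q_1e^{-\lambda\sigma}+\cdots$ is a convergent series in $e^{-\lambda\sigma}$, with $q_1>0$. Let $\psi$ be the solution asymptotic to $e^{ik\sigma}$ as $\sigma\to+\infty$. The function $A=|\psi|^2$ satisfies

$$
A'''+4QA'+2Q'A=0,\qquad A=1+\frac{2q_1}{\lambda^2+4k^2}e^{-\lambda\sigma}+\cdots .
$$

So $A'<0$ for large $\sigma$. Suppose that $A'$ has a zero in $[\sigma_c,\infty)$, and let $\sigma_1$ be the last one. Define

$$
W=\tfrac12(A'')^2+2Q(A')^2+2Q'AA' .
$$

On $(\sigma_1,\infty)$ we have $W'=4Q'(A')^2+2Q''AA'>0$, and $W\to0$ at infinity. Hence $W(\sigma_1)<0$. But $W(\sigma_1)=\frac12(A'')^2\ge0$, a contradiction.

Thus $A'(\sigma_c)<0$. On $[0,\sigma_c]$ we have $Q\le0$, so $A''=2|\psi'|^2-2QA\ge0$. It follows that

$$
A'(0)<0 . \tag{9}
$$

Finally, write $\psi\sim c_+e^{ik\sigma}+c_-e^{-ik\sigma}$ as $\sigma\to-\infty$. The Wronskian gives $|c_+|^2-|c_-|^2=1$. If the two limits agreed for every real solution $\operatorname{Re}(c\psi)$, we would have $|cc_++\overline{cc_-}|=|c|$ for all complex $c$. This forces $c_-=0$.

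Since $Q$ is even, we would then have $\psi(-\sigma)=c_+\overline{\psi(\sigma)}$ with $|c_+|=1$. So $A$ would be even, contrary to (9). ∎

Theorem 2 follows from Lemmas 1, 3 and 4 by the argument in the Appendix.

#### 3. Consequence for numerical maps

**Corollary 2.** *Cover a bounded neighbourhood of either point in Theorem 2 by a grid of closed squares of side $\Delta$. Let $N(\Delta)$ count the squares that contain both captured and uncaptured data. Then*

$$
\lim_{\Delta\to0}\frac{\ln N(\Delta)}{\ln(1/\Delta)}=2 .
$$

*Proof.* Every boundary point lies in such a square, and lower box dimension is at least Hausdorff dimension. The opposite inequality is trivial. ∎

The uncertainty exponent is therefore zero. As the grid is refined, the fraction of mixed cells cannot decrease like any positive power of the mesh.

### C. Astrophysical relevance

By the conversion in [10], $|B|=1$ corresponds to about $4\,$G for protons near a hole of ten solar masses. Elementary particles in stronger fields fall under Corollary 1. Their fate is decided by whether the field line through the ionization point meets the horizon, apart from a layer of width of order $|B|^{-2/3}$.

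Theorem 2(a) concerns weaker coupling, as for charged dust. It covers the values $B=-0.001$, $-0.01$ and $-0.1$ examined in [10]. Both theorems describe collisionless test particles without radiation reaction.

## V. Conclusions

For every $B\in[-1/4,0)$ the ionized disk contains a set of chaotic particles of full Hausdorff dimension, each of which lies arbitrarily close to captured particles. Such particles occur at arbitrarily small tilt, so a disk almost perpendicular to the field need not be regular. For every nonzero field, Theorem 1 decides the fate of explicit regions of the disk for all time. In strong fields these regions determine the capture angle and the order of its correction.

The dimension theorem in the $r_0$–$\theta_0$ plane is not proved for $B>0$ or for $B<-1/4$. For $B>0$ the equatorial particles start at their pericentre and are never captured, so a different construction would be needed. We also do not determine whether the capture boundary has positive area, or how much of the disk moves quasi-periodically.

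## Appendix: From the homoclinic loop to dimension two

### 1. Results used

**(T1) Normal form** [26]. Near a saddle-centre of an analytic Hamiltonian with two degrees of freedom, there are analytic canonical coordinates $(x_1,x_2,y)\in\mathbb R\times\mathbb R\times\mathbb R^2$ in which the Hamiltonian depends only on $J=x_1x_2$ and $I=|y|^2/2$. No small divisors occur, and the coordinates depend analytically on parameters; see also [27].

**(T2) Large hyperbolic sets** ([20], Theorem 4). Suppose that a smooth one-parameter family of area-preserving surface maps generically unfolds a quadratic homoclinic tangency of a hyperbolic fixed point. For every $\eta>0$ there are parameters, arbitrarily close to the tangency parameter, at which the map has a basic set of Hausdorff dimension greater than $2-\eta$ containing the continuation of that fixed point. A basic set is a locally maximal transitive hyperbolic set. The construction takes place near the homoclinic orbit, so it applies to Poincaré maps, as in [21].

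**(T3) Basic sets of smooth surface maps** [28].

- The dimension of a basic set is the sum of the dimensions of its local stable and unstable slices. These do not depend on the location or size of the slice.
- The set persists under changes of parameters. Its local stable leaves are graphs that are $C^1$ jointly in position and parameters, and they depend continuously on the leaf in this topology.
- Given $\eta>0$, the correspondence between leaves at sufficiently close parameters is Hölder in transverse distance, in both directions, with exponent $1-\eta$ and a uniform constant.

**(T4) Slicing** ([29], Chapter 7). If every vertical slice of a planar set over an interval has Hausdorff dimension at least $D$, then the set has dimension at least $1+D$.

### 2. The return map

After the time change $d\tau/f$, the motion is generated by

$$
K=\tfrac12\left(f^2p_r^2+fp_\theta^2/r^2+V\right)
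$$

on the level $K=E^2/2$. This Hamiltonian depends only on the parameters $\mu=(L,B)$. Let $h=(E^2-V_{\max})/2$ be the energy above the saddle-centre, and let $\mu_*$ be the value of $\mu$ on the loop.

In the coordinates (T1),

$$
h=-\lambda_0J+\omega_0I+O(J^2+I^2),\qquad \omega_0/\lambda_0=\gamma\quad\text{at }\mu_* .
$$

Choose signs so that the loop leaves along the positive $x_1$-axis and returns along the positive $x_2$-axis. The negative $x_1$-axis then leads into the hole. Capture is an open condition, so for small $h$ and $\mu$ near $\mu_*$, all orbits sufficiently close to this branch are captured.

For small $h>0$ there is a hyperbolic periodic orbit $\mathcal P=\{x_1=x_2=0,\ I=I_h\}$. Solving for $J$ on the energy level gives

$$
J=(I-I_h)\big(\gamma+O(I+h+|\mu-\mu_*|)\big). \tag{A1}
$$

Fix a small $\delta>0$. Take the sections $\Sigma_{\rm in}=\{x_2=\delta\}$ and $\Sigma_{\rm out}=\{x_1=\delta\}$ in the energy level, both with coordinates $y$. The circle $I=I_h$ belongs to $W^s(\mathcal P)$ in $\Sigma_{\rm in}$, and to $W^u(\mathcal P)$ in $\Sigma_{\rm out}$.

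For $J>0$, the local passage from $\Sigma_{\rm in}$ to $\Sigma_{\rm out}$ rotates $y$ through the angle

$$
\Theta=\frac{\partial J}{\partial I}\,\ln\frac{\delta^2}{J}. \tag{A2}
$$

The passage along the loop from $\Sigma_{\rm out}$ to $\Sigma_{\rm in}$ is analytic and area preserving. It has the form

$$
G(y)=Sy+O(|y|^2+h+|\mu-\mu_*|),\qquad \det S=1 .
$$

Along the $x_1$- and $x_2$-axes, the linearized flow of $y$ is a rotation. At the saddle-centre, $|y|^2$ has quadratic part $k\vartheta^2+p_\theta^2/k$, where $p_\theta=\vartheta_\sigma$ to first order. So $|y|^2$ and $|Sy|^2$ are the two limits in Lemma 4. Therefore $S$ is not a rotation, and its singular values are $e^{\pm\kappa/2}$ with $\kappa>0$.

### 3. Coordinates on the disk

Put $\epsilon=\pi/2-\theta_0$ and $\nu=\nu_*+\epsilon^2\xi$, with $\xi$ bounded. By (4), $h$ and $\mu$ are analytic in $(\nu,\epsilon^2)$. Lemma 3(iii) gives

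$$
h=\epsilon^2(h_0+h_1\xi)+O(\epsilon^4),\quad h_1\ne0,\qquad \mu=\mu_*+O(\epsilon^2).
$$

The disk particle first meets $\Sigma_{\rm in}$ at a point $y_{\rm d}=\epsilon v+O(\epsilon^2)$. Here $v\ne0$, because the tilt produces a nonzero solution of the variational equation in (7). Define

$$
s=\frac{|y_{\rm d}|}{\sqrt{2I_h}}=|v|\left(\frac{\omega_0}{2(h_0+h_1\xi)}\right)^{1/2}+O(\epsilon).
$$

Since $h_1\ne0$, the pair $(\epsilon,s)$ gives analytic coordinates on the plane of disk data, for small $\epsilon>0$ and $s$ near $1$.

On the curve $\Gamma=\{s=1\}$ the particle lies in $W^s(\mathcal P)$. It crosses $W^s(\mathcal P)$ transversally as $s$ varies. The curve $\Gamma$ ends at the point $(\nu_*,\pi/2)$.

### 4. Homoclinic tangencies along $\Gamma$

Rescale by $y=\sqrt{2I_h}\,Y$, and parametrize $\Gamma$ by

$$
c=\gamma\ln\frac{\delta^2}{\gamma I_h}=-2\gamma\ln\epsilon+\text{const}+O(\epsilon).
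$$

By (A1) and (A2), the global map and the local rotation become

$$
G(Y)=SY+O(\epsilon),\qquad \Theta=c-\gamma\ln(|Y|^2-1)+O(\epsilon^2|\ln\epsilon|). \tag{A3}
$$

The first estimate holds on bounded sets, and the second on compact subsets of $|Y|>1$. By analyticity, both remain valid after any fixed number of derivatives in $Y$ and $c$, since $\partial_c$ acts as a bounded multiple of $\epsilon\partial_\epsilon$.

First omit the error terms. The image under $S$ of the unit circle is a curve of $W^u(\mathcal P)$ in $\Sigma_{\rm in}$. Its preimage under $S$ is a curve of $W^s(\mathcal P)$ in $\Sigma_{\rm out}$. Both are ellipses with semi-axes $e^{\pm\kappa/2}$.

Let $\alpha$ be the polar angle of $Y$, and put $\chi=|Y|^{-2}$ and $C=\cosh\kappa>1$. For suitable constants $\alpha_1,\alpha_2$, the two ellipses contain the arcs

$$
\alpha=\alpha_1-a(\chi),\qquad \alpha=\alpha_2+a(\chi),\qquad 2a(\chi)=\arccos\frac{C-\chi}{\sinh\kappa},
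$$

respectively, for $e^{-\kappa}<\chi<1$. After the local passage, the angular gap between these arcs is

$$
\mathcal D(\chi,c)=c+\alpha_1-\alpha_2-2a(\chi)-\gamma\ln\frac{1-\chi}{\chi}\pmod{2\pi}.
$$

Its derivative

$$
\mathcal D_\chi=\frac{\gamma}{\chi(1-\chi)}-\frac1{\sqrt{2C\chi-1-\chi^2}}
$$

equals $-\Pi(\chi)$ times a smooth positive function, where

$$
\Pi(\chi)=\chi^2(1-\chi)^2-\gamma^2(2C\chi-1-\chi^2).
$$

We have $\Pi(e^{-\kappa})>0>\Pi(1)$. By Lemma 3(ii),

$$
\Pi''=12\chi^2-12\chi+2+2\gamma^2\ge2\gamma^2-1>0 .
$$

So $\Pi$ has exactly one zero in $(e^{-\kappa},1)$, and this zero is simple. There $\mathcal D_\chi=0$, $\mathcal D_{\chi\chi}\ne0$ and $\mathcal D_c=1$. The further equation $\mathcal D=0$ holds for $c=c_*+2\pi n$, with some constant $c_*$ and all integers $n$.

By (A3) and the implicit function theorem, the same nondegenerate conditions hold for the exact flow at $c_n=c_*+2\pi n+o(1)$, for all large $n$. Hence the one-parameter family of systems along $\Gamma$ generically unfolds a quadratic homoclinic tangency of $\mathcal P$ at each of a sequence of points converging to $(\nu_*,\pi/2)$.

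### 5. Transfer to the plane of disk data

Fix $\eta\in(0,1)$ and a neighbourhood $U$ of $(\nu_*,\pi/2)$. Near $\mathcal P$ use the Poincaré section $\{y_2=0,\ y_1>0\}$, with coordinates $(x_1,x_2)$. On it, $\mathcal P$ is the origin and its local stable manifold is $x_1=0$.

By the previous subsection and (T2), there is a point $(\epsilon_1,1)\in\Gamma$, interior to $U$, at which the Poincaré map has a basic set containing $\mathcal P$ and of dimension greater than $2-\eta$. Let $\Omega$ be the intersection of this set with a small open interval about the origin in the local unstable manifold. Stable slices have dimension at most $1$, so (T3) gives $\dim_H\Omega>1-\eta$.

For $(\epsilon,s)$ near $(\epsilon_1,1)$, write the continuation of the stable leaf through $z\in\Omega$ as

$$
x_1=\Lambda(x_2,\epsilon,s;z),\qquad \Lambda(x_2,\epsilon,s;0)=0 .
$$

At $(\epsilon_1,1)$ the disk orbit converges to $\mathcal P$. Choose one of its passages through the section that lies within the range of these graphs. Let $(\hat x_1,\hat x_2)(\epsilon,s)$ be the continuation of that passage point. We have $\hat x_2>0$ and $\hat x_1\hat x_2=J$. Thus (A1) gives $\hat x_1(\epsilon,1)=0$ and $\partial_s\hat x_1(\epsilon_1,1)\ne0$.

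The disk orbit lies on the leaf $z$ exactly when

$$
\Psi(\epsilon,s;z):=\hat x_1(\epsilon,s)-\Lambda\big(\hat x_2(\epsilon,s),\epsilon,s;z\big)=0 .
$$

Shrink $\Omega$ and restrict $\epsilon$ to a small interval about $\epsilon_1$. Then $\partial_s\Psi\ne0$, and the equation has a unique solution $s(\epsilon,z)$ near $1$, continuous in $(\epsilon,z)$. Let $\mathcal Y\subset U$ be the set of all points $(\epsilon,s(\epsilon,z))$.

**Dimension.** Fix $\epsilon$, and let $s=s(\epsilon,z)$ and $s'=s(\epsilon,z')$. At the parameter $(\epsilon,s)$, the distance between the leaves $z$ and $z'$ along the line $x_2=\hat x_2(\epsilon,s)$ is

$$
|\Psi(\epsilon,s;z)-\Psi(\epsilon,s;z')|=|\Psi(\epsilon,s';z')-\Psi(\epsilon,s;z')|\le C_1|s-s'| .
$$

The Hölder property in (T3) gives $|z-z'|\le C_2|s-s'|^{1-\eta}$. So $\Omega$ is a Hölder image of each slice of $\mathcal Y$ at fixed $\epsilon$, and each slice has dimension at least $(1-\eta)^2$.

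**Boundary property.** The points $z\in\Omega$ that belong to $W^s(\mathcal P)$ are dense in $\Omega$. For such a $z$, the disk orbit at $s=s(\epsilon,z)$ eventually enters the local stable manifold $x_1=0$.

Since $\partial_s\Psi\ne0$, varying $s$ moves the orbit to either side of this manifold. On the side $x_1<0$ it follows the inward branch and is captured. Hence $(\epsilon,s(\epsilon,z))$ is uncaptured but is a limit of captured data. The boundary is closed and $s(\epsilon,z)$ is continuous, so all of $\mathcal Y$ lies on the capture boundary.

**Chaotic motion.** Every orbit with data in $\mathcal Y$ lies on a stable leaf of a compact hyperbolic set outside the horizon. It is never captured, and tangent vectors transverse to its leaf grow exponentially. The proper times between returns are bounded, so its largest Lyapunov exponent is positive.

Only countably many $z\in\Omega$ are asymptotically periodic. Removing them leaves a subset of $\mathcal X\cap U$ whose slices still have dimension at least $(1-\eta)^2$. By (T4),

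$$
\dim_H(\mathcal X\cap U)\ge1+(1-\eta)^2 .
$$

Letting $\eta\to0$ proves Theorem 2. ∎
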